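# Bochner coordinates and holomorphic geometric structures on non-Kähler Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Dumitrescu proved that holomorphic geometric structures of affine type on compact Vaisman Calabi–Yau manifolds are locally homogeneous, and that rigid ones occur only on finite quotients of Kodaira manifolds. We give a short proof by showing that such a structure has constant coefficients in Bochner coordinates. We also treat their second theorem, on fundamental groups, one clause of which needs a correction.

## 1. Results

Manifolds are connected and of positive dimension. Let $D^r$ be the group of $r$-jets of biholomorphisms of $(\mathbb C^n,0)$. Let $R^r(M)$ be the bundle of $r$-jets of centred holomorphic charts on a complex $n$-manifold $M$.

A *holomorphic geometric structure of affine type* is an equivariant holomorphic map $\phi$ from $R^r(M)$ to an affine $D^r$-variety. Such a variety embeds equivariantly in a finite-dimensional algebraic representation $W$, so we take $\phi:R^r(M)\to W$. In a chart, $\phi$ is a $W$-valued function, its *coefficient function*.

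A *Killing field* is a local holomorphic vector field whose flow preserves $\phi$. The structure is *rigid* in Gromov's sense if, for some $l$, an $(l+1)$-jet preserving $\phi$ is determined by its $l$-jet. For Theorem 1 we need only that local automorphisms are determined by their $l$-jets.

**Theorem 1** ([BD, Theorem 1.2]). *Let $M$ be a compact Vaisman manifold with $c_1^{BC}(M)=0$, and let $\phi$ be a holomorphic geometric structure of affine type on $M$.*

1. *$\phi$ is locally homogeneous and invariant under the canonical elliptic fibration.*
2. *If $\phi$ is rigid, a finite unramified cover of $M$ is a Kodaira manifold: a principal elliptic bundle over an abelian variety.*

**Previous work.** The Kähler analogue is due to Dumitrescu [D1]. The only proof of Theorem 1 that I know is that of [BD]. Besides the elliptic fibration and a Ricci-flat metric on its base, it uses:

- Istrati's Beauville–Bogomolov decomposition [Is, Theorem D];
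- the Bochner principle for singular Calabi–Yau varieties;
- Dumitrescu's criterion for local homogeneity [D1, Lemma 3.2];
- the Nomizu–Amores–Gromov extension theorem, followed by a monodromy argument on the base orbifold.

**What is new.** The proof in §§2–4 uses none of these four ingredients. One differentiation and the maximum principle give the stronger statement that *$\phi$ has constant coefficients in Bochner coordinates*. The same computation produces explicit Killing fields. If the transverse curvature is nonzero, their iterated brackets vanish to arbitrarily high order, so $\phi$ is not rigid. The coordinates are Bochner's [Bo], and the idea of differentiating them with respect to their centre comes from Kapranov [Ka].

Sections 5 and 6 are independent of that proof. They concern the other principal result of [BD], their Theorem 1.3.

**Theorem 2.** *Let $M$ be a compact complex manifold with trivial canonical bundle and a rigid holomorphic geometric structure of affine type.*

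1. *If $TM$ is semistable for some Gauduchon metric, then $\pi_1(M)$ is infinite.*
2. *If $h^0(T^*M)\ge h^0(TM)$, then $M$ is not simply connected. Hence $\pi_1(M)$ is infinite if this inequality holds on every finite unramified cover, for example if $TM\cong T^*M$.*

The proof in [BD] rests on the torus fibration theorem [BCDG, Theorem 5.1], which we avoid.

The printed form of (2) asserts that $h^0(T^*M)=h^0(TM)$, on $M$ alone, makes $\pi_1(M)$ infinite. The argument in [BD] treats only simply connected $M$, and the hypothesis does not pass to covers. I do not prove the printed form, because it is false.

**Theorem 3.** *There is a compact complex sixfold $M$ with trivial canonical bundle, finite fundamental group and $h^0(TM)=h^0(T^*M)=0$ that carries a rigid holomorphic geometric structure of affine type.*

Its universal cover also disproves the conjecture of [BCDG] that no simply connected compact manifold with trivial canonical bundle carries such a structure.

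## 2. Coordinates

Let $M$ be as in Theorem 1, of dimension $m+1$. We start from two facts that do not involve $\phi$ [Is, Theorems B and C].

- $M$ has a Chern–Ricci flat Vaisman metric. This is a form of Yau's theorem.
- The complex flow of the Lee field is a locally free action of an elliptic curve $T$. Its quotient map is the canonical elliptic fibration.

For any frame $e$, the map $T\to W$, $g\mapsto\phi(ge)$, is holomorphic and hence constant. **So $\phi$ is $T$-invariant.**

Let $\alpha$ be minus the Lee form, and let $X$ be the holomorphic generator of $T$ with $\alpha(X)=1$. Call a chart $(z,t)\in\mathbb C^m\times\mathbb C$ *adapted* if $X=\partial_t$. Since $\alpha$ is closed and real,
$$\alpha=d\big(t+\bar t+K(z,\bar z)\big)$$
for a real function $K$. The form $\omega=i\partial\bar\partial K$ is the usual transverse Kähler form of the Vaisman metric [Is, §2].

The Vaisman volume form is a constant multiple of $\det(K_{z_j\bar z_k})$ times the Euclidean one. So $\omega$ is Ricci-flat, and $K$ is real analytic by elliptic regularity. Extend $K$ to a holomorphic function $K(z,w)$ near $\{w=\bar z\}$, and put
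$$G(z,w)=(K_{w_kz_j})_{k,j}.$$

Every point is the centre of a *Bochner chart*, meaning an adapted chart with
$$K(z,w)=\sum_k z_kw_k+(\text{terms of degree}\ge2\text{ in }z\text{ and}\ge2\text{ in }w).\tag{1}$$
To obtain one, normalize $K(0,0)=0$ and replace $t$ by $t+K(z,0)$. Then make $G(0,0)=I$ by a linear change, and replace $z$ by $\partial_wK(z,0)$.

In a Bochner chart $G(z,0)=G(0,w)=I$. Ricci-flatness says that $\log\det G$ is a function of $z$ plus a function of $w$, so it is zero. Differentiating in $w_l$ at $w=0$ gives
$$\sum_kK_{z_kw_kw_l}(z,0)=0.\tag{2}$$

In any adapted chart, define a family of new holomorphic charts
$$\Phi_w(z,t)=\big(\partial_wK(z,w),\ t+K(z,w)\big).$$
In a Bochner chart $\Phi_0$ is the identity, and the derivatives of the family at $w=0$ are the vector fields
$$V_k=\sum_lK_{w_kw_l}(z,0)\,\partial_{z_l}+z_k\,\partial_t .$$
By (2),
$$\sum_k\frac{\partial V_k}{\partial z_k}=m\,\partial_t\quad\text{is a constant field.}\tag{3}$$

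Give the monomial field $z^a\partial_{z_l}$ the *weight* $|a|-1$, and give $z^a\partial_t$ the weight $|a|$. These are the weights for the dilations $\delta_\lambda(z,t)=(\lambda z,t)$, and they add under brackets. By (1), **every term of $V_k$ has positive weight**.

## 3. Constant coefficients

**Proposition 4.** *In a Bochner chart, $\phi$ has constant coefficients and the $V_k$ are Killing fields.*

The constant fields are then Killing, so this proves Theorem 1(1).

*Proof.* In an adapted chart, let $f(z)$ be the coefficient function of $\phi$. It does not depend on $t$, by $T$-invariance. At the same point, the coefficient of $\phi$ in the chart $\Phi_w$ is
$$F(z,w)=J(z,w)\cdot f(z),$$
where $J(z,w)\in D^r$ is the $r$-jet of $\Phi_w$ at $(z,t)$, with source and target translated to the origin. We show that the holomorphic function $F$ is constant in a Bochner chart.

*Step 1: $F$ defines a tensor.* Let $GL_m\subset D^r$ act on the $z$-variables, and put
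$$S=G(z,\bar z)^{-1}\cdot F(z,\bar z).$$
A change of adapted chart has the form $z'=a(z)$, $t'=t+b(z)$. Writing $\bar a(w)=\overline{a(\bar w)}$, and likewise for $b$, we have
$$K'(a(z),\bar a(w))=K(z,w)-b(z)-\bar b(w)+\text{const}.$$
Thus the chart $\Phi'_{\bar a(w)}$ is $\Phi_w$ followed by the linear map $L=(D\bar a(w)^{\mathsf T})^{-1}\in GL_m$ and a translation. So $F'=L\cdot F$ and $G'=LG(Da)^{-1}$, whence $S'=Da\cdot S$.

Therefore $S$ is a global smooth section of the bundle associated with $TM/\mathbb CX$ by the $GL_m$-module $W$. A $U(m)$-invariant inner product on $W$ makes this bundle Hermitian. The Levi-Civita connection of $\omega$ has connection form $G^{-1}\partial G$, so along $w=\bar z$,
$$\nabla_kS=G^{-1}\cdot\partial_{z_k}F,\qquad \nabla_{\bar k}S=\partial_{w_k}(G^{-1}\cdot F).\tag{4}$$

*Step 2: an equation for $S$.* Work in a Bochner chart. Then
$$F(z,0)=f(z),\qquad \partial_{w_k}F(z,0)=A_k(z)\cdot f(z),$$
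where $A_k(z)\in\operatorname{Lie}D^r$ is the $r$-jet of $V_k$ at $(z,t)$ without its constant term. By (3), $\sum_k\partial_{z_k}A_k=0$. Apply $\partial_{z_k}$ to the second equation and sum over $k$. Since $G=I$ and $dG=0$ at the centre, (4) gives, at that point,
$$\sum_k\nabla_{\bar k}\nabla_kS=\sum_kA_k(0)\cdot\nabla_kS.\tag{5}$$

*Step 3: $S$ is parallel.* Write $W=\bigoplus W_i$, where $\delta_\lambda^{-1}$ acts on $W_i$ by $\lambda^i$. Each $W_i$ is $GL_m$-stable, so $S=\sum S_i$ globally. Since the terms of $V_k$ have positive weight,
$$A_k(0)W_j\subset\bigoplus_{i>j}W_i .$$

Suppose inductively that $S_j$ is parallel for all $j<i$. Then (5) gives $\sum_k\nabla_{\bar k}\nabla_kS_i=0$ at the centre of every Bochner chart. The sum with the derivatives in the opposite order differs from this one by the action of the Ricci tensor, so it also vanishes. Hence
$$\operatorname{tr}_\omega\big(i\partial\bar\partial|S_i|^2\big)=|\nabla S_i|^2\ge0$$
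everywhere. The function $|S_i|^2$ is independent of $t$ and attains its maximum on $M$. By the strong maximum principle in the $z$-variables, it is constant. So $\nabla S_i=0$, which completes the induction.

*Step 4: conclusion.* The holomorphic functions on the right of (4) vanish on $\{w=\bar z\}$, hence identically. The first gives $F(z,w)=F(0,w)$. In a Bochner chart $G(0,w)=I$, so the second gives $F(0,w)=F(0,0)$.

Thus $\phi$ has the same constant coefficient in all the charts $\Phi_w$. In other words, $f$ is constant and each $\Phi_w$, viewed as a local self-map of the coordinate domain, preserves $\phi$. Differentiating at $w=0$ shows that the $V_k$ are Killing. ∎

## 4. Rigidity forces flatness

**Proposition 5.** *If $\phi$ is rigid, then $\omega$ is flat.*

*Proof.* Take a Bochner chart. Up to a constant factor, the curvature at its centre is the part $K_{22}$ of $K$ of bidegree $(2,2)$. Suppose $K_{22}\ne0$. After a unitary change of $z$, the function $|K_{22}(z,\bar z)|$ attains its maximum on the unit sphere at $e_1$.

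The quadratic part of the $z$-component of $V_1$ is
$$\xi(z)=\partial_wK_{22}(z,e_1).$$
By Lagrange multipliers, $\xi(e_1)=\lambda e_1$, where $\lambda=2K_{22}(e_1,e_1)$ is real and nonzero.

The matrix
$$R=D\xi(e_1)=\big(K_{z_1z_jw_1w_l}(0,0)\big)_{l,j}$$
is Hermitian because $K$ is real. It is traceless by (2), and $Re_1=2\lambda e_1$ by Euler's identity. So it has an eigenvector $u$ whose eigenvalue $\mu$ satisfies $\lambda\mu<0$.

Regard $u$ as a constant vector field. By Proposition 4, the fields $Y_j=(\operatorname{ad}V_1)^ju$ are Killing. All terms of $Y_j$ have weight at least $j-1$, so $Y_j$ vanishes at the centre to order at least $j-1$.

The degree $j$ part of the $z$-component of $Y_j$ is $\eta_j=(\operatorname{ad}\xi)^ju$. On the line $z=se_1$ we have $\xi=\lambda s^2e_1$ and $D\xi=sR$, so
$$\eta_{j+1}(se_1)=\Big(\lambda s^2\frac d{ds}-sR\Big)\eta_j(se_1).$$
By induction,
$$\eta_j(se_1)=\prod_{i=0}^{j-1}(i\lambda-\mu)\;s^ju .$$
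No factor vanishes, since $\lambda\mu<0$. So there are nonzero Killing fields vanishing to arbitrarily high order at one point. Their flows contradict rigidity. ∎

*Proof of Theorem 1(2).* The compact Kähler orbifold $M/T$ is flat. It is therefore $\mathbb C^m/\Gamma$ for a crystallographic group $\Gamma$, and by Bieberbach's theorem it has a finite orbifold cover by a complex torus $A$ [Ra, §§13.3 and 7.5].

Pull back the principal orbibundle $M\to M/T$ to $A$. The result is a principal $T$-bundle over $A$ whose total space is a finite unramified cover of $M$.

The connection form $\alpha^{1,0}=dt+\partial K$ has curvature $i\omega$. Its periods are purely imaginary and lie in the lattice of $T$, so they lie in a cyclic group. Hence a positive multiple of $\omega$ is integral, and $A$ is an abelian variety. ∎

This completes the proof of Theorem 1.

**Remark.** Proposition 4 contains the weak Bochner principle of [BD]: the zero set of a holomorphic tensor is open and closed. Deleting the variable $t$ from §§2–4 proves the Kähler theorem of [D1] without the Beauville–Bogomolov decomposition.

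## 5. Proof of Theorem 2

We use two general theorems.

**(G)** *Gromov's theorem, combined with Rosenlicht's* ([Gr]; see [D2, proof of Theorem 2.1]). Let $\psi$ be a rigid holomorphic structure on a simply connected manifold. Its local Killing fields extend globally. For a suitable $s$, let $Z$ be the Zariski closure of the image of the $s$-jet $\psi^{(s)}$. The invariant rational functions on $Z$ induce meromorphic functions on the manifold. At a general point, the common kernel of their differentials is spanned by the Killing fields.

**(CP)** *Campana–Păun* [CP, Theorem 1.2]. If $B$ is a projective manifold with $K_B$ pseudoeffective, then every torsion-free quotient of $(\Omega_B^1)^{\otimes k}$ has pseudoeffective determinant.

The reduction to an abelian Killing algebra below appears in [BCDG], where (CP) is applied to Moishezon manifolds. The count of 1-forms at the end follows [BD].

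**Setup.** Suppose $\pi_1(M)$ is finite. Let $N$ be the universal cover, $n$ its dimension, and $\Omega$ the lifted holomorphic volume form. Let $\psi$ be the juxtaposition of the lifted structure, $\Omega$, and bases of $H^0(TN)$ and $H^0(T^*N)$. It is rigid and of affine type. Its Killing algebra $\mathfrak a$ commutes with all global vector fields, so it is abelian. It is also stable under the deck group.

Choose $X_1,\dots,X_d\in\mathfrak a$ that form a basis of the span of $\mathfrak a$ at a general point. Put
$$\beta=\iota_{X_1}\cdots\iota_{X_d}\Omega .$$
If $d=n$, then $\beta$ is a nonzero constant and $N$ is a torus, which is absurd. So $d<n$, and by (G) some invariant rational function $\hat h$ on $Z$ induces a nonconstant meromorphic function $h$.

The $\mathfrak a$-invariant meromorphic functions on the compact manifold $N$ form a finitely generated field. Let $B$ be a smooth projective model of it, and $f:N\dashrightarrow B$ the induced map. By (G), $\ker df$ is generically spanned by $\mathfrak a$, and $\dim B=n-d$.

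Call a covariant tensor *basic* if it is $\mathfrak a$-invariant and all its contractions with $\mathfrak a$ vanish. Expanding in the differentials of a transcendence basis shows that a basic tensor is the pullback of a meromorphic tensor on $B$. Recall that a meromorphic differential form on $B$ with holomorphic pullback is holomorphic. Since $\beta$ is basic, $K_B$ is effective.

**Claim.** *$\beta$ vanishes along a hypersurface.*

Suppose not. Let $N^\circ$ be the set where $f$ is holomorphic and $\beta\neq0$. Its complement has codimension at least two. On $N^\circ$, the map $f$ is a submersion and $\beta$ trivializes $f^*K_B$.

Since $Z$ is affine, the invariant ideal $\{p\in\mathbb C[Z]:\hat hp\in\mathbb C[Z]\}$ is nonzero. It contains a nonzero finite-dimensional submodule $U$. Evaluating $p$ and $\hat hp$ on $\psi^{(s)}$, for $p\in U$, gives $\mathfrak a$-invariant holomorphic sections $\sigma\ne0$ and $h\sigma$ of the bundle associated with $U^*$.

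On $N^\circ$, the charts $(z,t)$ with $X_i=\partial_{t_i}$ reduce the structure group to jets of maps $(a(z),t+b(z))$. This reduction is $\mathfrak a$-invariant, and the group is an extension of $GL_{n-d}$ by a unipotent group. So our bundle has an invariant filtration whose quotients come from irreducible $GL_{n-d}$-modules. As $f^*K_B$ is trivial, each quotient embeds in some $f^*(\Omega_B^1)^{\otimes k}$ with $k\ge1$.

Take the smallest filtration step containing $\sigma$, and project to its quotient. We obtain a nonzero basic tensor $\tau$ such that $\tau$ and $h\tau$ are holomorphic on $N^\circ$, hence on $N$ by Hartogs' theorem.

Let $L\subset(\Omega_B^1)^{\otimes k}$ be the saturated line subsheaf determined by $\tau$. Since $f$ is a submersion on $N^\circ$, both $\tau$ and $h\tau$ are holomorphic sections of $f^*L$ there. By (CP), $K_B^{c}\otimes L^{-1}$ is pseudoeffective for some $c$, so it has a singular metric with plurisubharmonic weights.

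For the dual metric on $f^*L$, the functions $\log|\tau|$ and $\log|h\tau|$ are plurisubharmonic on $N^\circ$. They extend across codimension two to the compact manifold $N$, so both are constant. Thus $|h|$ is constant, a contradiction. This proves the claim.

**Proof of (1).** By the claim, $d>0$ and $X_1\wedge\dots\wedge X_d$ has a nonzero divisor of zeros $D$. The saturated subsheaf of $TN$ generated by $\mathfrak a$ has determinant $\mathcal O(D)$, so it has positive degree for every Gauduchon metric. It descends to a subsheaf of $TM$ of positive degree. Since $\deg TM=0$, the bundle $TM$ is not semistable.

**Proof of (2).** Here $M=N$. A holomorphic 1-form annihilating $\mathfrak a$ is basic, so it comes from $B$ and is closed. It is zero because $N$ is compact and simply connected. Thus evaluation $H^0(T^*N)\to\mathfrak a^*$ is injective.

If $h^0(T^*N)\ge h^0(TN)\ge\dim\mathfrak a$, this map is also surjective. Then there are 1-forms $\gamma_i$ with $\gamma_i(X_j)=\delta_{ij}$. So $X_1\wedge\dots\wedge X_d$ vanishes nowhere, contradicting the claim. ∎

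## 6. Proof of Theorem 3

We twist the classical twistor family of tori of Blanchard and Calabi (see [Fe]) by line bundles.

**The base.** Take general forms $F_1,\dots,F_4$ of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$, with affine coordinates $x_1,x_2$. Let $B$ be the $(\mathbb Z/2)^4$-cover $u_j^2=F_j$. It is a smooth intersection of five quadrics in $\mathbb P^7$, so it is simply connected. Its canonical bundle is the pullback of $\mathcal O(2,2)$, which is ample. The involution $\iota:u\mapsto-u$ acts freely.

Each double cover $u_j^2=F_j$ is a quartic del Pezzo surface. It has Picard number $6$, and hence four independent anti-invariant divisor classes. The cases $j=1,2$ belong to different characters of $(\mathbb Z/2)^4$. They therefore give line bundles $H_1,\dots,H_8$ on $B$ with independent $\iota$-anti-invariant Chern classes.

Let $P\to B$ be the principal $(\mathbb C^*)^8$-bundle of the line bundles $H_i\otimes\iota^*H_i^{-1}$. The group $\pi_1(P)$ is the cokernel of the Chern class map $H_2(B,\mathbb Z)\to\mathbb Z^8$, so it is finite. Inversion on the fibres lifts $\iota$ to an involution of $P$.

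**The fibres.** In $H^0(\mathbb P^1,\mathcal O(1)^2)=\mathbb C^4$, consider
$$\Lambda_0=\{(a+bx,\,-\bar b+\bar ax):a,b\in\mathbb Z[i]\}.$$
This group has rank four and spans $\mathbb C^4$. It evaluates isomorphically onto a lattice in every fibre, because
$$|a+bx|^2+|-\bar b+\bar ax|^2=(|a|^2+|b|^2)(1+|x|^2).$$

Let $V$ be the pullback of $\mathcal O(1,0)^2\oplus\mathcal O(0,1)^2$ to $B$. The direct image of $\mathcal O_B$ is the sum of $\mathcal O$ and bundles $\mathcal O(-j,-j)$ with $j\ge1$. Hence $H^0(B,V)=\mathbb C^8$ and $H^0(B,V^*)=0$.

Put $\Lambda=\Lambda_0\oplus\Lambda_0$, and identify $(\mathbb C^*)^8$ with $H^0(B,V)/\Lambda$. Divide each fibre $P_b$ by the group $\mathbb C^4$ of sections of $V$ vanishing at $b$. This gives a compact sixfold $N\to B$, isomorphic to $V/\Lambda$ locally over $B$, with $\pi_1(N)=\pi_1(P)$.

The involution descends to a free involution of $N$, with linear part $-1$ on the fibres. Let $M$ be the quotient, with projection $\pi:M\to Y=B/\iota$. Then $\pi_1(M)$ is finite.

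**Forms and vector fields.** Since $\det V=K_B$, the bundle $K_N$ is trivial. In fibre coordinates $\zeta_\nu$, its generator is
$$\frac{dx_1\wedge dx_2\wedge d\zeta_1\wedge\dots\wedge d\zeta_4}{u_1u_2u_3u_4}.$$
This form is invariant under the involution, so $K_M$ is trivial.

The bundle $TN$ is an extension of the pullback of $TB$ by the pullback of $V$. The surface $B$ has no nonzero holomorphic vector fields or 1-forms. So $H^0(T^*N)=0$ and $H^0(TN)=H^0(B,V)$. The involution acts on the latter by $-1$. Thus $h^0(TM)=h^0(T^*M)=0$.

**The structure.** Let $\mathcal J$ be the bundle on $M$ with fibres $\mathfrak m_p/\mathfrak m_p^4$. A local function $f$ defines a section $jf$, whose value at $p$ is the class of $f-f(p)$. Put $E=\mathcal J\oplus\bigwedge^2\mathcal J$.

Let $U\subset Y$ be a small open set with coordinates $y_1,y_2$. On $\pi^{-1}(U)$, each $\zeta_\nu$ is defined up to adding an affine function of $x_{i(\nu)}$, where $i(\nu)=1,1,2,2$ for $\nu=1,2,3,4$. (Near $x_i=\infty$, use $1/x_i$.) Hence
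$$jy_1,\quad jy_2,\quad j\zeta_\nu\wedge jx_{i(\nu)}\qquad(1\le\nu\le4)\tag{6}$$
are single-valued sections of $E$ on $\pi^{-1}(U)$. The cover $B\to\mathbb P^1\times\mathbb P^1$ is locally of the form $(y_1^{e_1},y_2^{e_2})$ with $e_1,e_2\le2$. Therefore $jx_i(p)\notin\mathfrak m_p^3/\mathfrak m_p^4$ at every point $p$.

By the theorems of Grauert and Serre, $\pi_*E\otimes K_Y^k$ is globally generated for large $k$. Let $\phi$ be a basis of
$$H^0(M,E\otimes\pi^*K_Y^k)\subset H^0\big(M,\,E\otimes(\Omega^2_M)^{\otimes k}\big).$$
The bundle on the right is associated with a representation of $D^3$. So $\phi$ is a holomorphic geometric structure of affine type and order $3$.

**Rigidity.** Fix $s\ge1$ and coordinates $(y,\zeta)$ centred at $p$. Suppose that $g=\mathrm{id}+v$, with $v$ homogeneous of degree $s+3$, preserves $\phi$ to order $s$ at $p$. We must show that $v=0$.

Such a $g$ automatically preserves all functions and tensors to order $s$. By global generation, each section (6), tensored with a local generator of $K_Y^k$, is a holomorphic combination of the components of $\phi$. So $g$ preserves the sections (6) to order $s$.

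First, $g^*jy_a-jy_a=j(v^{y_a})$. Its degree $s$ term consists of the third derivatives of $v^{y_a}$, so $v^{y_a}=0$.

It follows that $g$ fixes the $x_i$, and it changes $j\zeta_\nu\wedge jx_{i(\nu)}$ by $j(v^{\zeta_\nu})\wedge jx_{i(\nu)}$. The degree $s$ term is the wedge of $jx_{i(\nu)}(p)$ with the third derivatives of $v^{\zeta_\nu}$. These derivatives take values in $\mathfrak m_p^3/\mathfrak m_p^4$, which does not contain $jx_{i(\nu)}(p)$. Hence $v^{\zeta_\nu}=0$.

So $v=0$, and $\phi$ is rigid. ∎

## References

[BCDG] I. Biswas, J. Cao, S. Dumitrescu, H. Guenancia, *Geometry of K-trivial Moishezon manifolds: decomposition theorem and holomorphic geometric structures*, arXiv:2306.16729.

[BD] I. Biswas, S. Dumitrescu, *Non-Kähler Calabi–Yau manifolds and holomorphic geometric structures*, arXiv:2511.10139.

[Bo] S. Bochner, *Curvature in Hermitian metric*, Bull. Amer. Math. Soc. 53 (1947).

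[CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[D1] S. Dumitrescu, *Structures géométriques holomorphes sur les variétés complexes compactes*, Ann. Sci. École Norm. Sup. 34 (2001), 557–571.

[D2] S. Dumitrescu, *Meromorphic almost rigid geometric structures*, arXiv:0805.4506.

[Fe] T. Fei, *A construction of non-Kähler Calabi–Yau manifolds and new solutions to the Strominger system*, arXiv:1507.00293.

[Gr] M. Gromov, *Rigid transformations groups*, in Géométrie différentielle, Travaux en Cours 33, Hermann, 1988.

[Is] N. Istrati, *Vaisman manifolds with vanishing first Chern class*, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1633; arXiv:2304.02582.

[Ka] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999).

[Ra] J. Ratcliffe, *Foundations of Hyperbolic Manifolds*, Graduate Texts in Mathematics 149, Springer.
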